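\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Kset}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fG}{\mathfrak{G}}
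\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\pt}{\tilde{p}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Gaudin models on stable curves and bispectrality]{Gaudin models on stable curves and the bispectral problem for classical distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the bispectral problem for all real Gaudin subalgebras of the Kohno--Drinfeld Lie algebra in the representations associated with the multinomial, Hahn and Dirichlet distributions, and with the hypergeometric distribution on a simplex. These subalgebras are parametrized by real stable rational curves, and each has an explicit orthogonal eigenbasis. For the multinomial distribution the basis is always bispectral, and Iliev's duality between two Gaudin models extends exactly to the chains of rational curves. For the other distributions the basis is bispectral only when the curve is maximally degenerate. More precisely, we find, up to a constant factor, the number of terms in the expansion of any polynomial times a basis element. In particular, the Hahn and Jacobi polynomials recently constructed by Iliev from the Bethe ansatz satisfy no nontrivial spectral equation of bounded order in their degree indices.
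\end{abstract}

\maketitle

\section{Introduction}\label{se1}

The classical orthogonal polynomials satisfy two spectral equations: a differential or difference equation in the variable, and a recurrence relation in the degree. In several variables this property, known as bispectrality \cite{DG}, depends on the choice of an orthogonal basis. For the classical multivariate distributions, natural bases arise by diagonalizing commuting symmetries which come from representations of the Kohno--Drinfeld Lie algebra \cite{IX}. In this paper we decide which of these bases are bispectral, and we find the length of the recurrence relations for those which are not.

The Kohno--Drinfeld Lie algebra has generators $L_{i,j}=L_{j,i}$, indexed by pairs of distinct elements of $I=\{0,\dots,d\}$, and relations
\begin{equation}\label{1.1}
[L_{i,j},L_{k,l}]=0,\qquad [L_{i,j},L_{i,k}+L_{j,k}]=0\qquad(i,j,k,l\text{ distinct}).
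\end{equation}
The abelian subalgebras of maximal dimension in the span of the generators are called Gaudin subalgebras. Aguirre, Felder and Veselov \cite{AFV} proved that they are parametrized by the moduli space $\overline{\mathcal M}_{0,d+2}$ of stable rational curves. The corresponding orthogonal polynomials have mostly been studied at two kinds of points of this space.
\begin{enumerate}[(i)]
\item \emph{Maximally degenerate curves} correspond to binary trees. The basic example is the algebra of the Jucys--Murphy elements $\sum_{i<j}L_{i,j}$, $j=1,\dots,d$, whose eigenfunctions are bispectral by a theorem of Geronimo and Iliev \cite{GI}. The Hahn polynomials for other binary trees can be found in \cite{Sc}.
\item \emph{Smooth curves} correspond to the operators of Gaudin \cite{Gau},
\begin{equation}\label{1.2}
G_i=\sum_{j\neq i}\frac{L_{i,j}}{\al_i-\al_j},\qquad \al_0,\dots,\al_d\text{ distinct}.
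\end{equation}
For the multinomial distribution, Iliev \cite[Theorem 4.1]{I2} diagonalized them by multivariate Krawtchouk polynomials, and showed that the same polynomials diagonalize a second Gaudin model acting on the degree indices. In \cite{I3} he constructed eigenbases for the Hahn and Dirichlet distributions from Heine--Stieltjes polynomials. Their spectral properties in the degree indices are left there as an open problem, see \cite[Section 2.2.2]{I3}.
\end{enumerate}

We treat all real stable curves and all these distributions together. Theorem~\ref{th4.1} gives an explicit eigenbasis $\{P_\nu\}$ in every case, and the main results describe its dependence on $\nu$.

For the multinomial distribution the basis is bispectral for every curve. The operators in $\nu$ form a multinomial Gaudin model if and only if the tree of the curve is a chain (Theorem~\ref{th4.2}). The main theorem of \cite{I2} is the case of a chain of length one.

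For the other distributions we determine the number of terms in the expansion of $fP_\nu$, for every polynomial $f$ and every $\nu$ with $|\nu|+\deg f$ in the range of the basis. The answer is exact up to a factor depending only on $d$ and $\deg f$ (Theorem~\ref{th5.1}). For a smooth curve and a nonconstant $f$ it has order $|\nu|^{d-1}$, so a positive proportion of the terms allowed by the degrees is present. As a consequence we find all functions which are eigenvalues of difference operators of bounded order in $\nu$. The basis is bispectral if and only if the distribution is multinomial or the tree is binary (Theorem~\ref{th5.3}). For the polynomials of \cite{I3} with $d\geq2$, only constants occur as such eigenvalues.

The construction of the basis uses known ideas. For smooth curves and the multinomial, Hahn and Dirichlet distributions, Theorem~\ref{th4.1} is contained in \cite{I2,I3}. For the Dirichlet distribution it is closely related to the separable bases of Kalnins, Miller and Tratnik \cite{KMT}, see also \cite{SV}. The simplicity of the spectrum on the boundary of the moduli space is known for finite-dimensional modules \cite{Ry}. We give a short proof based on the separation of variables of Sklyanin \cite{Sk}. The principal new ingredient is the lower bound in Proposition~\ref{pr3.3}. We do not treat hypergeometric distributions whose support is smaller than the simplex, and we do not seek the best constants in Theorem~\ref{th5.1}.

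Section~\ref{se2} introduces the representations and the Gaudin algebras. Section~\ref{se3} deals with smooth curves and contains the lower bound. In Section~\ref{se4} we construct the eigenbases and prove the multinomial duality. The other distributions are analyzed in Section~\ref{se5}.

\section{Classical distributions and Gaudin algebras}\label{se2}

\subsection{Representations of the Kohno--Drinfeld algebra}
Fix $p_0,\dots,p_d>0$, $\ep\in\Rset$ and $N\in\Nset$ such that
\begin{equation}\label{2.1}
p_i+(N-1)\ep>0\qquad\text{for all }i\in I.
\end{equation}
On $V_N=\{x\in\Nset_0^{d+1}:|x|=N\}$, where $|x|=x_0+\dots+x_d$, consider the positive weight
$$W(x)=\prod_{i\in I}\frac{p_i(p_i+\ep)\cdots(p_i+(x_i-1)\ep)}{x_i!}$$
and its inner product $\langle\cdot,\cdot\rangle$. Up to normalization, $W$ is the multinomial distribution if $\ep=0$ and the Hahn distribution if $\ep>0$. If $\ep=-1$ and the $p_i\geq N$ are integers, it is the hypergeometric distribution. With $E_i$ the shift $x_i\mapsto x_i+1$, set
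\begin{equation}\label{2.2}
L_{i,j}=x_j(p_i+\ep x_i)(E_iE_j^{-1}-\Id)+x_i(p_j+\ep x_j)(E_jE_i^{-1}-\Id).
\end{equation}
These operators are self-adjoint, because $W(x)x_j(p_i+\ep x_i)$ is unchanged when $x$ is replaced by $x+e_i-e_j$ and then $i,j$ are interchanged. They satisfy \eqref{1.1}; see \cite{IX} or \cite[Section 4.2]{I3}, and note that these relations are polynomial identities in $(p,\ep)$.

We also use the differential operators in $y=(y_0,\dots,y_d)$ given by
\begin{equation}\label{2.3}
\cL_{i,j}=\ep y_iy_j(\pd_i-\pd_j)^2+(p_iy_j-p_jy_i)(\pd_i-\pd_j).
\end{equation}
They commute with multiplication by $s=y_0+\dots+y_d$, so they restrict to the hyperplanes $s=\text{const}$.

For $\ep>0$ we include the Dirichlet distribution as the case $N=\infty$. Here $V_\infty$ is the simplex $\{x_i\geq0,\ |x|=1\}$, the weight is $W=\prod_i x_i^{p_i/\ep-1}$, and $L_{i,j}$ is the restriction of \eqref{2.3}. It equals $\ep W^{-1}(\pd_i-\pd_j)Wx_ix_j(\pd_i-\pd_j)$, and so it is symmetric on polynomials.

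In all cases $\Pi_n$ denotes the space of polynomials of degree at most $n$ on the affine hyperplane containing $V_N$. For finite $N$, restriction identifies $\Pi_N$ with the space of all functions on $V_N$.

\subsection{Gaudin algebras of stable curves}
\begin{Definition}\label{de2.1}
A \emph{tree} is a family $T$ of subsets of $I$, each with at least two elements, such that $I\in T$ and any two members are nested or disjoint. The set $\ch(v)$ of \emph{children} of $v\in T$ consists of the maximal proper subsets of $v$ among the members of $T$ and the singletons. We write $|\ch(v)|=d_v+1$, so that $\sum_v d_v=d$. The tree is \emph{binary} if all $d_v=1$, and it is a \emph{chain} if it is totally ordered by inclusion.

For each $v\in T$ choose distinct real numbers $\al_c$, $c\in\ch(v)$. The algebra $\fG(T,\al)$ is generated by the operators
\begin{equation}\label{2.4}
G_c=\sum_{c'\in\ch(v)\setminus\{c\}}\frac{L_{c,c'}}{\al_c-\al_{c'}},\qquad L_{c,c'}=\sum_{i\in c,\,j\in c'}L_{i,j},
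\end{equation}
where $v\in T$ and $c\in\ch(v)$.
\end{Definition}

The pair $(T,\al)$ describes a real stable curve, with one component for each $v\in T$, and the $G_c$ span the corresponding Gaudin subalgebra \cite{AFV,SV}. The curve lies in a stratum of dimension $\sum_v(d_v-1)$. Our proofs use only Definition~\ref{de2.1}. The tree $T=\{I\}$ gives \eqref{1.2}, and the chain $\{0,1\}\subset\{0,1,2\}\subset\cdots$ gives the Jucys--Murphy algebra.

\subsection*{Notations}
For $c\subseteq I$ we put $p_c=\sum_{i\in c}p_i$, $x_c=\sum_{i\in c}x_i$ and $s_c=\sum_{i\in c}y_i$. We write $t^{\underline{k}}=t(t-1)\cdots(t-k+1)$ and use multi-index notation. The linear map $\Theta$ from polynomials in $y$ to polynomials in $x$ is defined by $\Theta y^m=\prod_i x_i^{\underline{m_i}}$ if $N<\infty$, and by $\Theta y^m=x^m$ if $N=\infty$. For finite $N$, the map
$$\Gamma f=\sum_{x\in V_N}f(x)\frac{y^x}{x!}$$
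identifies functions on $V_N$ with homogeneous polynomials of degree $N$.

\section{Separation of variables and products of eigenfunctions}\label{se3}

We first record the standard link between \eqref{2.2} and \eqref{2.3}, cf.\ \cite{KM}.

\begin{Lemma}\label{le3.0}
Let $N<\infty$, and let $h$ be a homogeneous polynomial of degree $n$.
\begin{enumerate}[\rm(a)]
\item $\Gamma L_{i,j}=\cL_{i,j}\Gamma$ and $\Gamma x_i=y_i\pd_i\Gamma$.
\item If $n\leq N$, then $\Gamma\Theta h=s^{N-n}h/(N-n)!$. If $n>N$, then $\Theta h=0$ on $V_N$. Consequently $L_{i,j}\Theta=\Theta\cL_{i,j}$.
\item If $h$ involves only the $y_i$ with $i\in v$, then $\Theta(s_v^kh)=(x_v-n)^{\underline{k}}\,\Theta h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows by comparing coefficients, using
\begin{align*}
\cL_{i,j}y^x={}&x_i(p_i+\ep(x_i-1))y^{x-e_i+e_j}+x_j(p_j+\ep(x_j-1))y^{x+e_i-e_j}\\
&-(p_ix_j+p_jx_i+2\ep x_ix_j)y^x.
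\end{align*}
Part (b) follows from the multinomial theorem and (a). For (c), iterate the identity $\Theta(y_iy^m)=(x_i-m_i)\Theta y^m$.
\end{proof}

The relation $L_{i,j}\Theta=\Theta\cL_{i,j}$ is obvious for $N=\infty$.

In the rest of this section $\al_0,\dots,\al_d$ are distinct real numbers, and the parameters $p$ in \eqref{2.3} are replaced by an arbitrary $b\in\Rset^{d+1}$. We call $n\in\Nset_0$ \emph{admissible} for $b$ if $b_i+j\ep>0$ for all $i$ and all integers $0\leq j<n$. Set
\begin{gather*}
A(z)=\prod_{i}(z-\al_i),\qquad B(z)=A(z)\sum_i\frac{b_i}{z-\al_i},\qquad D_z=\ep A(z)\pd_z^2+B(z)\pd_z,\\
\ell(z)=\sum_i\frac{y_i}{z-\al_i},\qquad \Delta=\sum_i(\ep y_i\pd_i^2+b_i\pd_i),\qquad \theta_n(b)=n(|b|+(n-1)\ep).
\end{gather*}
Let $\cG_i$ be the operators \eqref{1.2} built from the $\cL_{i,j}$, and define $H_0,\dots,H_{d-1}$ by
\begin{equation}\label{3.1}
\sum_{j=0}^{d-1}H_jz^j=-A(z)\sum_i\frac{\cG_i}{z-\al_i}=-A(z)\sum_{i<j}\frac{\cL_{i,j}}{(z-\al_i)(z-\al_j)}.
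\end{equation}
Let $\cR_n$ be the space of homogeneous polynomials of degree $n$ on the hyperplane $s=0$. A bar denotes restriction to this hyperplane.

For $k=d$ or $k=d-1$ we introduce separated variables by
\begin{equation}\label{3.2}
y_i=\frac{\rho}{A'(\al_i)}\prod_{a=1}^k(\al_i-\la_a),\qquad\text{that is,}\qquad \ell(z)=\frac{\rho}{A(z)}\prod_{a=1}^k(z-\la_a).
\end{equation}
We have $s=\rho$ if $k=d$, and $s=0$ if $k=d-1$. The coefficients of $A(z)\ell(z)$ are linear coordinates on $\Rset^{d+1}$, and they become $\pm\rho$ times the elementary symmetric functions of the $\la_a$. Thus \eqref{3.2} identifies the homogeneous polynomials of degree $n$ (for $k=d$), or $\cR_n$ (for $k=d-1$), with the functions $\rho^n\Psi$, where $\Psi$ is a symmetric polynomial of degree at most $n$ in each $\la_a$.

\begin{Lemma}\label{le3.1}
Under \eqref{3.2} we have $\sum_{j=0}^{d-1}\la_a^jH_j=D_{\la_a}$ for $a=1,\dots,k$. On homogeneous polynomials of degree $n$ we have $H_{d-1}=\theta_n(b)-s\Delta$.
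\end{Lemma}

\begin{proof}
Expanding \eqref{2.3} gives, for any numbers $\om_i$,
\begin{align*}
\sum_{i<j}\om_i\om_j\cL_{i,j}={}&\Big(\sum_j\om_jy_j\Big)\sum_i\om_i(\ep y_i\pd_i^2+b_i\pd_i)\\
&-\ep\sum_{i,j}\om_i\om_jy_iy_j\pd_i\pd_j-\Big(\sum_j\om_jb_j\Big)\sum_i\om_iy_i\pd_i.
\end{align*}
The choice $\om_i=1$ proves the second claim. For the first, take $\om_i=1/(\la_a-\al_i)$. The first term vanishes, since $\ell(\la_a)=0$. Each $y_i$ is affine in $\la_a$, with $\pd y_i/\pd\la_a=\om_iy_i$. By the chain rule the other two terms add up to $-D_{\la_a}/A(\la_a)$.
\end{proof}

Let $\cS_n(b)$ be the set of real monic polynomials $\psi$ of degree $n$ such that
\begin{equation}\label{3.3}
D_z\psi=C(z)\psi
\end{equation}
for some polynomial $C=C_\psi$. These are the Heine--Stieltjes polynomials. Necessarily $\deg C\leq d-1$, and the coefficient of $z^{d-1}$ in $C$ is $\theta_n(b)$. If $\psi=\prod_{j=1}^n(z-t_j)$ does not vanish at the $\al_i$, we put
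$$h_\psi(y)=\ell(t_1)\cdots\ell(t_n).$$
This is a real polynomial, and \eqref{3.2} turns it into a nonzero multiple of $\rho^n\prod_a\psi(\la_a)$.

\begin{Proposition}\label{pr3.2}
Let $n$ be admissible for $b$.
\begin{enumerate}[\rm(a)]
\item For a given polynomial $C$, the solutions of \eqref{3.3} which are polynomials of degree at most $n$ form a space of dimension at most one. A nonzero solution of this kind does not vanish at any $\al_i$, and its roots are simple if $\ep\neq0$.
\item If $\psi\in\cS_n(b)$, then $\Delta h_\psi=0$ and
$$\cG_ih_\psi=-\frac{C_\psi(\al_i)}{A'(\al_i)}\,h_\psi=-b_i\frac{\psi'(\al_i)}{\psi(\al_i)}\,h_\psi.$$
\item The polynomials $\bar h_\psi$, $\psi\in\cS_n(b)$, form a basis of $\cR_n$. In particular $|\cS_n(b)|=\binom{n+d-1}{d-1}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) Suppose that a solution vanishes at $\al_i$ to order $j$, where $1\leq j\leq n$. The coefficient of $(z-\al_i)^{j-1}$ in $D_z\psi-C\psi$ is then a nonzero multiple of $b_i+(j-1)\ep\neq0$, a contradiction. So evaluation at $\al_i$ is injective on the space of solutions. For $\ep\neq0$ the roots are ordinary points of a second-order equation, hence simple.

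(b) Lemma~\ref{le3.1} with $k=d$ gives $\sum_j\la_a^jH_jh_\psi=C_\psi(\la_a)h_\psi$ for $a=1,\dots,d$. Inverting the Vandermonde matrix, we get $\sum_jz^jH_jh_\psi=C_\psi(z)h_\psi$. Now put $z=\al_i$, and also compare the coefficients of $z^{d-1}$.

(c) We may assume $n\geq1$. By Lemma~\ref{le3.0}(a) with $p=b$ and $N=n$, the commuting operators $\cG_i$ are self-adjoint for a positive inner product on the homogeneous polynomials of degree $n$. Let $\rho^n\Psi$ be a common eigenvector. By Lemma~\ref{le3.1}, $\Psi$ satisfies one and the same equation \eqref{3.3} in each of $\la_1,\dots,\la_d$. By (a), it is a multiple of $\prod_a\psi(\la_a)$ with $\psi\in\cS_j(b)$ and $j\leq n$. Hence the polynomials $s^{n-j}h_\psi$, with $\psi\in\cS_j(b)$ and $j\leq n$, span the homogeneous polynomials of degree $n$. By (a) and (b) their joint eigenvalues are distinct, so they form a basis. The same statement for $n-1$ shows that those with $j<n$ span the multiples of $s$.
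\end{proof}

We label $\cS_n(b)$ by the vectors $\nu\in\Nset_0^d$ with $|\nu|=n$. If $\ep=0$, then $\psi=\prod_j(z-\ga_j)^{\nu_j}$, where $\ga_1,\dots,\ga_d$ are the zeros of $B$, one between each pair of consecutive $\al_i$. If $\ep>0$, we let $\nu_j$ be the number of roots in the $j$th interval between the $\al_i$. This is a bijection by Stieltjes' theorem \cite[Section 6.8]{Sz}. If $\ep<0$, we fix any bijection. For $\ep\neq0$ the choice of labels plays no role in the proofs.

The next proposition is the key to the paper. The shift of $b$ in its statement is needed for singular curves.

\begin{Proposition}\label{pr3.3}
Let $\ep\neq0$ and $d\geq2$. Let $m\in\Nset_0$ and $r\in\Nset_0^{d+1}$ be not both zero, and put $\hat b=b+2\ep r$. Suppose that $n$ is admissible for $b$ and $n+m$ is admissible for $\hat b$. Then for every $\psi\in\cS_n(b)$ and every nonzero $F\in\cR_m$, the expansion of $F\bar h_\psi$ in the basis $\{\bar h_\phi:\phi\in\cS_{n+m}(\hat b)\}$ has at least
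$$\binom{k+d-1}{d-1}\quad\text{nonzero terms, where}\quad k=\max\Big\{0,\Big\lfloor\frac{n-m}{4d-4}\Big\rfloor\Big\}.$$
\end{Proposition}

\begin{proof}
A hat will indicate that the parameters are $\hat b$. Suppose that there are fewer terms. The polynomials of degree at most $k$ in $d-1$ variables form a space of dimension $\binom{k+d-1}{d-1}$. Hence some nonzero polynomial $\Phi$, of degree $\ka\leq k$, vanishes at the joint eigenvalues of $\hat H_0,\dots,\hat H_{d-2}$ on all these terms, that is,
\begin{equation}\label{3.4}
\Phi(\hat H_0,\dots,\hat H_{d-2})(F\bar h_\psi)=0.
\end{equation}
Since $F\bar h_\psi\neq0$, we have $\ka\geq1$, and therefore $n\geq m+(4d-4)\ka$.

Use \eqref{3.2} with $d-1$ variables $\la_a$, and omit the powers of $\rho$. On $\cR_{n+m}$ the operator $\hat H_{d-1}$ is the scalar $\hat\theta=\theta_{n+m}(\hat b)$. Lemma~\ref{le3.1} and Lagrange interpolation give
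\begin{equation}\label{3.5}
\sum_{l=0}^{d-2}\hat H_lz^l=\sum_{a=1}^{d-1}\Big(\prod_{a'\neq a}\frac{z-\la_{a'}}{\la_a-\la_{a'}}\Big)\big(\hat D_{\la_a}-\hat\theta\la_a^{d-1}\big).
\end{equation}
From now on $\hat H_l$ is the differential operator defined by \eqref{3.5}, and we fix an order of the factors in each monomial of $\Phi(\hat H)$.

Put $\la=\la_1$ and $\Kset=\Cset(\la_2,\dots,\la_{d-1})$. Let $M$ be the vector space over $\Kset(\la)$ with a basis of two symbols $g,g'$. The derivations act on $M$ by the Leibniz rule and
$$\pd_\la g=g',\qquad \pd_\la g'=\frac{C_\psi(\la)g-B(\la)g'}{\ep A(\la)},\qquad \pd_{\la_a}g=\pd_{\la_a}g'=0\quad(a\geq2).$$
The substitution $g\mapsto\psi(\la)$, $g'\mapsto\psi'(\la)$ commutes with them. Define
$$u=F(\la_1,\dots,\la_{d-1})\prod_{a\geq2}\psi(\la_a)\,g,\qquad \Phi(\hat H)u=Qg+Rg',$$
and let $m'\leq m$ be the degree of $F$ in $\la$. Equation \eqref{3.4} says that
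\begin{equation}\label{3.6}
Q\psi+R\psi'=0.
\end{equation}
We show that $\Phi(\hat H)u$ is nonzero by studying $\la=\infty$, and then that it is zero by counting the zeros of $R$.

\emph{Step 1.} Let $\vartheta=\la\pd_\la$ and $\sigma=1-n-|b|/\ep$. Let $\Lambda_j$ be the set of elements $w=w_1g+w_2\vartheta g$ with $w_1,w_2=O(\la^j)$ as $\la\to\infty$. For such $w$ define
$$\chi_j(w)=\lim_{\la\to\infty}\la^{-j}(w_1+\sigma w_2)\in\Kset.$$
The equation for $g$ gives $\vartheta^2g\equiv(n+\sigma)\vartheta g-n\sigma g$ modulo $\Lambda_{-1}$. It follows that $\vartheta$ preserves $\Lambda_j$, and that $\chi_j(\vartheta w)=(j+\sigma)\chi_j(w)$.

The terms of \eqref{3.5} with $a\geq2$ preserve $\Lambda_j$. For $a=1$ we have
$$\hat D_\la-\hat\theta\la^{d-1}=\la^{d-1}\Big[(\vartheta-n-m)\big(|\hat b|+\ep(\vartheta+n+m-1)\big)+\cdots\Big],$$
where the dots stand for a polynomial in $\vartheta$ with coefficients $O(1/\la)$. Define $\eta_l\in\Kset$ by $\sum_{l=0}^{d-2}\eta_lz^l=\prod_{a\geq2}(z-\la_a)$. We conclude that $\hat H_l\Lambda_j\subseteq\Lambda_{j+1}$, and that for $w\in\Lambda_j$
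$$\chi_{j+1}(\hat H_lw)=\tau_j\eta_l\,\chi_j(w),\qquad \tau_j=-(j+m+2|r|)\big(|b|+(2n+m-1-j)\ep\big).$$
If $\Phi_\ka$ is the top homogeneous part of $\Phi$, then $\Phi(\hat H)u\in\Lambda_{m'+\ka}$ and
\begin{equation}\label{3.7}
\chi_{m'+\ka}(\Phi(\hat H)u)=\Phi_\ka(\eta_0,\dots,\eta_{d-2})\,\chi_{m'}(u)\prod_{j=m'}^{m'+\ka-1}\tau_j.
\end{equation}

Clearly $\chi_{m'}(u)\neq0$. Also $\Phi_\ka(\eta)\neq0$, because $\eta_{d-2}=1$ and the other $\eta_l$ are algebraically independent. The first factor of $\tau_j$ is nonzero since $(m,r)\neq0$. In the second factor $0\leq 2n+m-1-j\leq2n+m-1$, so it is positive if $\ep>0$. It is also positive if $\ep<0$, since admissibility, $d\geq2$ and $n+2m\geq2$ give
$$|b|\geq|\hat b|>3(n+m-1)|\ep|\geq(2n+m-1)|\ep|.$$
Thus $\Phi(\hat H)u\neq0$.

\emph{Step 2.} Regard $Q$ and $R$ as rational functions of $\la$ over $\Kset$. Their finite poles lie among the $\al_i$ and the $\la_a$, $a\geq2$. Each $\hat H_l$ has order two, and its coefficients have at most simple poles at $\la=\la_a$. So the pole of $R$ at $\la_a$ has order at most $3\ka$.

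Next, let $M_i$ be the set of elements $w_1g+w_2(\la-\al_i)g'$ with $w_1,w_2$ regular at $\al_i$. It contains $u$, and it is stable under $(\la-\al_i)\pd_\la$ and under $\pd_{\la_a}$ for $a\geq2$. The operator $(\la-\al_i)\hat H_l$ is a polynomial in these derivations, with coefficients regular at $\al_i$. Hence $\Phi(\hat H)u\in(\la-\al_i)^{-\ka}M_i$, and the pole of $R$ at $\al_i$ has order at most $\ka-1$.

Finally, $R=O(\la^{m'+\ka+1})$ by Step 1. Therefore $R\,A^{\ka-1}\prod_{a\geq2}(\la-\la_a)^{3\ka}$ is a polynomial in $\la$ of degree at most
$$m'+\ka+1+(d+1)(\ka-1)+3\ka(d-2)=m'-d+(4d-4)\ka<n.$$
By Proposition~\ref{pr3.2}(a), $\psi$ has $n$ simple roots, none of which is a pole of $Q$ or $R$. By \eqref{3.6}, $R$ vanishes at all of them. So $R=0$, and then $Q=0$. This contradicts Step 1.
\end{proof}

\begin{Remark}\label{re3.4}
For $d=2$ and $r=0$, the proof gives at least $n+2-m'$ terms. Indeed, a direct computation shows that
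$$D_\la(Ag')=(AC_\psi)'g+(\ep A''-B'+C_\psi)Ag'.$$
It follows that $D_\la$ preserves $\Cset[\la]g\oplus\Cset[\la]Ag'$. Thus $R$ is a polynomial of degree at most $m'+\ka+1$ divisible by $A\psi$, and it vanishes whenever $\ka\leq n+1-m'$. Step 1 remains valid in this range. For $F=\sum_i\al_iy_i=\rho$ we have $m=1$ and $m'=0$, so \emph{all} $n+2$ basis elements of $\cR_{n+1}$ occur in $F\bar h_\psi$.
\end{Remark}

\section{Diagonalization of Gaudin operators and the multinomial duality}\label{se4}

Fix $(T,\al)$. We write $\nu\in\Nset_0^d$ as $(\nu_v)_{v\in T}$ with $\nu_v\in\Nset_0^{d_v}$, and we assume $|\nu|\leq N$. For a member of $T$ or a singleton $c$, set
\begin{equation}\label{4.1}
q_c=q_c(\nu)=\sum_{w\in T,\ w\subseteq c}|\nu_w|,\qquad b_c=p_c+2\ep q_c.
\end{equation}
Then $n=|\nu_v|$ is admissible for $(b_c)_{c\in\ch(v)}$. This needs checking only when $\ep<0$ and $n\geq1$. For a singleton $c$ it follows from \eqref{2.1}. For any other child we have $p_c>2(N-1)|\ep|$, while $2q_c+n-1\leq2N-n-1\leq 2N-2$.

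We can therefore apply Section~\ref{se3} at each $v$, with $d_v$ in place of $d$ and with the data $\al_c,b_c$ for $c\in\ch(v)$. Let $\psi_v$ be the Heine--Stieltjes polynomial with label $\nu_v$, and define
\begin{equation}\label{4.2}
h_\nu=\prod_{v\in T}h_{\psi_v}=\prod_{v\in T}\ \prod_{\psi_v(t)=0}\ \sum_{c\in\ch(v)}\frac{s_c}{t-\al_c},\qquad P_\nu=\Theta h_\nu,
\end{equation}
where the roots $t$ are counted with multiplicity. We write $h^c_\nu$ for the product of the factors $h_{\psi_w}$ with $w\subseteq c$.

\begin{Theorem}\label{th4.1}
The polynomials $P_\nu$ are mutually orthogonal, and those with $|\nu|\leq n$ form a basis of $\Pi_n$ for every finite $n\leq N$. For $v\in T$ and $c\in\ch(v)$ we have $G_cP_\nu=\xi_c(\nu)P_\nu$, where
\begin{equation}\label{4.3}
\xi_c(\nu)=-b_c\frac{\psi_v'(\al_c)}{\psi_v(\al_c)}-\sum_{c'\in\ch(v)\setminus\{c\}}\frac{p_cq_{c'}+p_{c'}q_c+2\ep q_cq_{c'}}{\al_c-\al_{c'}}.
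\end{equation}
For each $w\in T$, the eigenvalues $\xi_c(\nu)$ with $c\subsetneq w$ determine $\nu_v$ for all $v\subseteq w$. In particular, $\fG(T,\al)$ has simple joint spectrum.
\end{Theorem}

\begin{proof}
Put $\Delta_c=\sum_{i\in c}(\ep y_i\pd_i^2+p_i\pd_i)$ and $\cE_c=\sum_{i\in c}y_i\pd_i$. For disjoint $c,c'$, summing \eqref{2.3} gives
$$\cL_{c,c'}=s_{c'}\Delta_c+s_c\Delta_{c'}-2\ep\cE_c\cE_{c'}-p_c\cE_{c'}-p_{c'}\cE_c.$$
We prove by induction from the singletons that $\Delta_vh_\nu^v=0$. Assume this for the children of $v$, and let $h=\prod_{c\in\ch(v)}h^c_\nu$. The factor $h^c_\nu$ is homogeneous of degree $q_c$ in the $y_i$, $i\in c$. So for every polynomial $g$ in the variables $s_c$, $c\in\ch(v)$,
$$\Delta_c(hg)=h\,(\ep s_c\pd_{s_c}^2+b_c\pd_{s_c})g,\qquad \cE_c(hg)=h\,(q_c+s_c\pd_{s_c})g.$$
Consequently
$$\cL_{c,c'}(hg)=h\,\big(\cL^{b}_{c,c'}-p_cq_{c'}-p_{c'}q_c-2\ep q_cq_{c'}\big)g,$$
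where $\cL^b_{c,c'}$ is the operator \eqref{2.3} in the variables $s_c,s_{c'}$ with parameters $b_c,b_{c'}$. Take $g=h_{\psi_v}$. Proposition~\ref{pr3.2}(b) gives $\Delta_vh^v_\nu=0$. It also shows that $h_\nu^v$ is an eigenfunction of the differential version of $G_c$, with eigenvalue \eqref{4.3}. The quotient $h_\nu/h_\nu^v$ is a polynomial in $s_v$ and the $y_i$ with $i\notin v$, so it commutes with this operator. Applying $\Theta$ proves the spectral equation.

Suppose that the labels at all vertices properly contained in $v$ are known. Then so are the numbers $q_c$ and $b_c$ for $c\in\ch(v)$. By Proposition~\ref{pr3.2}(b) the eigenvalues \eqref{4.3} determine $C_{\psi_v}$, and by Proposition~\ref{pr3.2}(a) this determines $\psi_v$. The statement about the eigenvalues follows by induction.

The $P_\nu$ are nonzero, by Lemma~\ref{le3.0}(b) if $N<\infty$ and by the homogeneity of $h_\nu$ if $N=\infty$. They are orthogonal because the $G_c$ are symmetric. Since $P_\nu\in\Pi_{|\nu|}$, a dimension count completes the proof.
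\end{proof}

Now let $\ep=0$ and $|p|=1$. For each $v$ the function $\sum_{c\in\ch(v)}p_c/(z-\al_c)$ has $d_v$ simple real zeros. List the zeros for all vertices as $\ga_1,\dots,\ga_d$, and let $v(j)$ be the vertex to which $\ga_j$ belongs. Choose nonzero constants $a_j$, and define a matrix $U=(u_{i,j})_{0\leq i,j\leq d}$ by $u_{i,0}=1$ and, for $j\geq1$,
\begin{equation}\label{4.4}
u_{i,j}=\begin{cases}a_j/(\ga_j-\al_c)&\text{if }i\in c\in\ch(v(j)),\\ 0&\text{if }i\notin v(j).\end{cases}
\end{equation}
Put $\varrho_j=\sum_ip_iu_{i,j}^2$. We set $\nu_0=N-\nu_1-\dots-\nu_d$ and regard $\nu$ as a point of $V_N$. The Krawtchouk polynomials of Griffiths \cite{Gr} attached to $U$ are defined by
\begin{equation}\label{4.5}
\sum_{x\in V_N}\frac{N!}{x!}K_\nu(x)y^x=\prod_{j=0}^d\Big(\sum_{i=0}^du_{i,j}y_i\Big)^{\nu_j}.
\end{equation}
By Lemma~\ref{le3.0}(b), $K_\nu$ is a nonzero multiple of $P_\nu$. Formula \eqref{4.6} below is the general recurrence for such polynomials, cf.\ \cite{I1}.

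\begin{Theorem}\label{th4.2}
Let $\ep=0$. For every $(T,\al)$, the polynomials $K_\nu$ diagonalize $\fG(T,\al)$ and satisfy
\begin{equation}\label{4.6}
x_iK_\nu(x)=p_i\sum_{j,k=0}^d\frac{u_{i,j}u_{i,k}}{\varrho_k}\,\nu_j\,K_{\nu-e_j+e_k}(x),\qquad i\in I.
\end{equation}
Moreover, the following conditions are equivalent.
\begin{enumerate}[\rm(a)]
\item $T$ is a chain.
\item After each $K_\nu$ is multiplied by a suitable nonzero constant, the functions $\nu\mapsto K_\nu(x)$, $x\in V_N$, are common eigenfunctions of an algebra $\fG(\tilde T,\be)$ associated with a multinomial distribution in $\nu$.
\end{enumerate}
The dual model is explicit. Number the indices so that the chain is $v_1\subset\dots\subset v_t=I$ with $0\in v_1$. Put $v_0=\{0\}$ and $I_l=v_l\setminus v_{l-1}$, and translate the parameters at $v_l$ so that $\al_{v_{l-1}}=0$. Index the zeros belonging to $v_l$ by $j\in I_l$, and take $a_j=\ga_j$. Then the dual probabilities are $\pt_j=p_0/\varrho_j$, and $\tilde T$ is the reversed chain
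$$\tilde v_l=\{0\}\cup I_l\cup\dots\cup I_t,\qquad l=1,\dots,t.$$
The children of $\tilde v_l$ are $\tilde v_{l+1}$ (where $\tilde v_{t+1}=\{0\}$), with parameter $0$, and the singletons $j\in I_l$, with parameters $\be_j=-1/\ga_j$.
\end{Theorem}

\begin{proof}
Theorem~\ref{th4.1} with $N=1$ shows that the columns of $U$ are orthogonal with respect to $p$. Hence
\begin{equation}\label{4.7}
\sum_{j=0}^d\frac{u_{i,j}u_{k,j}}{\varrho_j}=\frac{\delta_{i,k}}{p_i}.
\end{equation}
If $\ell_j=\sum_iu_{i,j}y_i$, this gives $y_i=p_i\sum_ku_{i,k}\ell_k/\varrho_k$. Applying $y_i\pd_i$ to \eqref{4.5} now yields \eqref{4.6}.

Assume (b). The functions $\nu\mapsto K_\nu(x)$ form a basis. The dual algebra has simple spectrum by Theorem~\ref{th4.1}, and it annihilates the constants. So one of the rescaled functions is a nonzero constant, and there is $x\in V_N$ with $K_\nu(x)\neq0$ for all $\nu$. By \eqref{4.5} we have $K_{Ne_j}(x)=\prod_iu_{i,j}^{x_i}$. Thus any $i$ with $x_i>0$ satisfies $u_{i,j}\neq0$ for all $j$, which means that $i$ lies in every $v\in T$. Therefore $T$ is a chain.

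Assume (a), and normalize as in the statement. Then $u_{0,j}=u_{i,0}=1$, and for $i\in I_k$, $j\in I_l$ we have
\begin{equation}\label{4.8}
u_{i,j}=\begin{cases}1&\text{if }k<l,\\ 1/(1+\al_i\be_j)&\text{if }k=l,\\ 0&\text{if }k>l.\end{cases}
\end{equation}
Taking $k=0$ in \eqref{4.7}, we obtain $|\pt|=1$ and
$$\pt_{\tilde v_{l+1}}+\sum_{j\in I_l}\frac{\pt_j}{1+\al_i\be_j}=0\qquad\text{for }i\in I_l.$$
So the numbers $-1/\al_i$, $i\in I_l$, are all the zeros belonging to the vertex $\tilde v_l$ of the dual model. By \eqref{4.8}, the matrix \eqref{4.4} of the dual model, normalized in the same way, is $U^t$. Let $\tilde K$ denote the polynomials \eqref{4.5} for $U^t$. Both $K_\nu(x)$ and $\tilde K_x(\nu)$ are the coefficient of $\frac{N!}{x!}\frac{N!}{\nu!}y^xz^\nu$ in $(\sum_{i,j}u_{i,j}y_iz_j)^N$. Hence they are equal, and Theorem~\ref{th4.1} for the dual model proves (b).
\end{proof}

\begin{Remark}
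For $T=\{I\}$ we have $u_{i,j}=1/(1+\al_i\be_j)$, and \eqref{4.3} becomes $\xi_i(\nu)=-p_i\sum_j\nu_j\be_j/(1+\al_i\be_j)$. The polynomials \eqref{4.5} are then Aomoto--Gelfand series by \cite{MT}, and we recover \cite[Theorem 4.1]{I2}. At the other extreme, binary chains give the duality between two Jucys--Murphy algebras.
\end{Remark}

\section{Spectral equations in the degree indices}\label{se5}

For a polynomial $f$, let
$$\cN(f,\nu)=\#\{\mu:\langle fP_\nu,P_\mu\rangle\neq0\}$$
be the number of terms in the expansion of $fP_\nu$. This count is not affected by renormalizing or relabeling the basis.

For each $v\in T$ omit one child, and call the functions $x_c$ for the other $d_v$ children the \emph{coordinates of type} $v$. For the omitted child, $x_c$ equals $x_v$ minus the sum of these coordinates. By induction from the root, $x_v$ is an affine function of the coordinates of types $w\supsetneq v$. In this way we obtain $d$ affine coordinates on the hyperplane containing $V_N$. Each monomial in them has a multidegree $\bm=(m_v)_{v\in T}$. We put
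$$S(\bm)=\{v\in T: m_w>0\text{ for some }w\subseteq v\},$$
and we let $\Sigma(f)$ be the family of the sets $S(\bm)$ for all multidegrees $\bm$ occurring in $f$.

A set $S\subseteq T$ is \emph{upper} if $w\in S$ and $w\subseteq v\in T$ imply $v\in S$. For an upper set $S$, let $\cA_S$ be the algebra of polynomials in the coordinates of types $v\in S$. It is generated by all $x_c$ with $c\in\ch(v)$ and $v\in S$, and $\cA_\emptyset=\Rset$.

The main result is the following two-sided estimate.

\begin{Theorem}\label{th5.1}
Let $\ep\neq0$ and $m\in\Nset_0$. There is $\delta>0$, depending only on $d$ and $m$, such that for all $(T,\al)$, all nonzero $f\in\Pi_m$ and all $\nu$ with $|\nu|+m\leq N$,
\begin{equation}\label{5.1}
\delta\leq\frac{\cN(f,\nu)}{\displaystyle\max_{S\in\Sigma(f)}\ \prod_{v\in S}(1+|\nu_v|)^{d_v-1}}\leq\frac1\delta.
\end{equation}
\end{Theorem}

For example, $\cN(x_i,\nu)$ has order $\prod_{v\ni i}(1+|\nu_v|)^{d_v-1}$. For a smooth curve, $\cN(f,\nu)$ has order $(1+|\nu|)^{d-1}$ for every nonconstant $f$. For $f=x_0\cdots x_d$ we have $T\in\Sigma(f)$, and the exponents add up to the dimension of the stratum containing the curve.

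The upper bound comes from two selection rules.

\begin{Lemma}\label{le5.2}
Let $f\in\Pi_m$ and suppose that $\langle fP_\nu,P_\mu\rangle\neq0$.
\begin{enumerate}[\rm(a)]
\item We have $\big||\mu_v|-|\nu_v|\big|\leq(d+1)m$ for all $v\in T$.
\item If $f\in\cA_S$ for an upper set $S$, then $\mu_v=\nu_v$ for all $v\notin S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Fix $v$, and consider a fiber of $V_N$ on which the $x_i$ with $i\notin v$ are fixed. The polynomial $h_\nu/h_\nu^v$ depends only on $s_v$ and the $y_i$ with $i\notin v$. By Lemma~\ref{le3.0}(c) (or directly, if $N=\infty$), the restriction of $P_\nu$ to the fiber is a constant multiple of $\Theta h^v_\nu$. In particular it has degree at most $q_v(\nu)$.

The restriction of $W$ to the fiber is a multiple of the analogous weight on the index set $v$, with $N$ replaced by $x_v$. For $N=\infty$ this holds after a dilation, which only rescales the homogeneous polynomials $h^v_\nu$. By Theorem~\ref{th4.1} for the subtree with root $v$, the polynomial $\Theta h_\mu^v$ is orthogonal on the fiber to all polynomials of degree less than $q_v(\mu)$. (If $N<\infty$ and $q_v(\mu)>x_v$, it vanishes on the fiber.) Summing over the fibers, we see that $q_v(\mu)\leq q_v(\nu)+m$. By symmetry, $|q_v(\mu)-q_v(\nu)|\leq m$. Finally, $|\nu_v|=q_v-\sum_{c\in\ch(v)}q_c$, and at most $d$ children of $v$ belong to $T$.

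(b) Let $w\in T\setminus S$. No member of $S$ is contained in $w$, so every child of a member of $S$ either contains $w$ or is disjoint from it. Hence $f$ is invariant under translation along $e_i-e_j$ for $i,j\in w$. It follows that $f$ commutes with $G_c$ for all $c\subsetneq w$, and so $\xi_c(\mu)=\xi_c(\nu)$ for these $c$. Theorem~\ref{th4.1} gives $\mu_w=\nu_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5.1}]
Write $n_v=|\nu_v|$ and $\bn=(n_v)_{v\in T}$. Decompose $f=\sum_{S\in\Sigma(f)}f_S$, where $f_S$ collects the terms whose multidegree $\bm$ satisfies $S(\bm)=S$. Then $f_S\in\cA_S\cap\Pi_m$. By Lemma~\ref{le5.2},
$$\cN(f_S,\nu)\leq\prod_{v\in S}\big(2(d+1)m+1\big)\big(1+n_v+(d+1)m\big)^{d_v-1}.$$
Since $|\Sigma(f)|\leq2^d$, the upper bound follows.

For the lower bound, list the vertices so that each precedes those which properly contain it. Order the multidegrees first by total degree and then lexicographically. Let $\ini(g)$ be the component of highest multidegree of a nonzero polynomial $g$. Then $\ini(g_1g_2)=\ini(g_1)\ini(g_2)$.

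Let $\cR^v_n$ be the space $\cR_n$ for the vertex $v$. By eliminating the variable of the omitted child, we identify it with the homogeneous polynomials of degree $n$ in the coordinates of type $v$. The polynomial $h_{\psi_v}(x)$ equals $\bar h_{\psi_v}$ plus terms containing $x_v$, and these terms have lower multidegree. Also $P_\nu-h_\nu(x)$ has degree less than $|\nu|$. Therefore
$$\ini(P_\nu)=\prod_{v\in T}\bar h_{\psi_v}\in\bigotimes_{v\in T}\cR^v_{n_v}.$$
The parameters $b_c$ depend only on the multidegree $\bn$. So by Proposition~\ref{pr3.2}(c), the $\ini(P_\mu)$ of a given multidegree $\bk$ form a tensor product basis of $\bigotimes_v\cR^v_{k_v}$. It follows that if $g=\sum_\mu g_\mu P_\mu$ is a nonzero polynomial of degree at most $N$, and $\ini(g)$ has multidegree $\bk$, then
\begin{equation}\label{5.2}
\ini(g)=\sum_{\mu:\ (|\mu_v|)_v=\bk}g_\mu\ini(P_\mu).
\end{equation}

Choose $S\in\Sigma(f)$ which attains the maximum in \eqref{5.1} and is maximal under inclusion. This is possible because all factors in \eqref{5.1} are at least $1$. Let $F=\ini(f_S)$ and let $\bm$ be its multidegree, so that $S(\bm)=S$. If $S'\in\Sigma(f)$ and $S'\neq S$, then $S\not\subseteq S'$. As $S'$ is upper, there is $w\notin S'$ with $m_w>0$. By Lemma~\ref{le5.2}(b), $f_{S'}P_\nu$ contains no $P_\mu$ of multidegree $\bn+\bm$. Hence such $P_\mu$ have the same coefficients in $fP_\nu$ and in $f_SP_\nu$. By \eqref{5.2}, these coefficients form the array
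$$\Big(\bigotimes_{v\in T}J_v\Big)F.$$
Here $J_v$ sends $F_v\in\cR^v_{m_v}$ to the coordinate vector of $F_v\bar h_{\psi_v}$ in the basis of $\cR^v_{n_v+m_v}$ given by Proposition~\ref{pr3.2}(c) for the parameters
$$\hat b_c=b_c+2\ep r_c,\qquad r_c=\sum_{w\in T,\ w\subseteq c}m_w,\qquad c\in\ch(v).$$
Each $J_v$ is injective, so the array is nonzero. The number $n_v+m_v$ is admissible for $\hat b$, because $|\nu|+m\leq N$.

If $v\in S$, then $m_v$ and the $r_c$, $c\in\ch(v)$, are not all zero. If moreover $d_v\geq2$, Proposition~\ref{pr3.3} shows that every nonzero vector in the image of $J_v$ has at least
$$w_v=\binom{k_v+d_v-1}{d_v-1},\qquad k_v=\max\Big\{0,\Big\lfloor\frac{n_v-m_v}{4d_v-4}\Big\rfloor\Big\},$$
nonzero entries. For the other vertices put $w_v=1$. Every line of the array in direction $v$ lies in the image of $J_v$, so it is zero or has at least $w_v$ nonzero entries.

A nonzero array with this property has at least $\prod_vw_v$ nonzero entries. Indeed, a nonzero line in direction $v$ meets at least $w_v$ nonzero transversal slices, and we apply induction to each slice. For $v\in S$ we have $w_v\geq\delta_1(1+n_v)^{d_v-1}$, with $\delta_1>0$ depending only on $d$ and $m$. This proves the lower bound.
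\end{proof}

We can now answer the bispectral question. Say that a function $f$ on $V_N$ is an \emph{eigenvalue of order} $r$ if there are numbers $c_{\nu,\mu}$ such that
\begin{equation}\label{5.3}
f(x)P_\nu(x)=\sum_{\mu:\ \max_j|\mu_j-\nu_j|\leq r}c_{\nu,\mu}P_\mu(x)\qquad\text{for all }\nu.
\end{equation}
Nothing is assumed about the form of $f$ or of the coefficients. The basis is \emph{bispectral} if the eigenvalues of some fixed order separate the points of $V_N$. In the discrete cases the order must remain bounded as $N$ grows, since otherwise the condition is empty. Let
$$T_0=\{v\in T: d_w=1\text{ for all }w\in T\text{ with }w\supseteq v\}.$$
This is an upper set, and $T_0=T$ exactly when $T$ is binary.

\begin{Theorem}\label{th5.3}
Let $\ep\neq0$.
\begin{enumerate}[\rm(a)]
\item Every $f\in\cA_{T_0}$ of degree $m$ is an eigenvalue of order $(d+1)m$.
\item For every $r$ there is $N_0$, depending only on $d$ and $r$, such that for $N_0\leq N\leq\infty$ all eigenvalues of order $r$ belong to $\cA_{T_0}$.
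\end{enumerate}
Consequently, for arbitrary $\ep$, the eigenbasis of $\fG(T,\al)$ is bispectral if and only if $\ep=0$ or $T$ is binary. For $\ep\neq0$, $d\geq2$ and the operators \eqref{1.2}, the only eigenvalues of bounded order are the constants.
\end{Theorem}

\begin{proof}
For $v\in T_0$ the label $\nu_v$ is a single integer, so (a) follows from Lemma~\ref{le5.2}.

For (b), put $\nu=0$ in \eqref{5.3}. Since $P_0=1$, we get $f\in\Pi_{dr}$. Suppose that $f\notin\cA_{T_0}$. Then some $S\in\Sigma(f)$ contains a vertex $v$ with $d_v\geq2$. Choose $\nu$ with $|\nu|=|\nu_v|=N_0-dr$. Theorem~\ref{th5.1} gives $\cN(f,\nu)\geq\delta(1+N_0-dr)$, whereas \eqref{5.3} gives $\cN(f,\nu)\leq(2r+1)^d$. This is impossible for large $N_0$.

If $\ep=0$, all $x_i$ are eigenvalues of order $1$ by \eqref{4.6}. If $\ep\neq0$ and $T$ is binary, they are eigenvalues of order $d+1$ by (a). In the remaining case there is $w\in T\setminus T_0$. The elements of $\cA_{T_0}$ are then invariant under translation along $e_i-e_j$ for $i,j\in w$, so they do not separate points. Finally, $T_0=\emptyset$ when $T=\{I\}$ and $d\geq2$.
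\end{proof}

\begin{thebibliography}{99}

\bibitem{AFV} L.~Aguirre, G.~Felder and A.~P.~Veselov, \emph{Gaudin subalgebras and stable rational curves}, Compos. Math. 147 (2011), 1463--1478.

\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum, \emph{Differential equations in the spectral parameter}, Comm. Math. Phys. 103 (1986), 177--240.

\bibitem{Gau} M.~Gaudin, \emph{Diagonalisation d'une classe d'hamiltoniens de spin}, J. Physique 37 (1976), 1087--1098.

\bibitem{GI} J.~S.~Geronimo and P.~Iliev, \emph{Bispectrality of multivariable Racah--Wilson polynomials}, Constr. Approx. 31 (2010), 417--457.

\bibitem{Gr} R.~C.~Griffiths, \emph{Orthogonal polynomials on the multinomial distribution}, Austral. J. Statist. 13 (1971), 27--35.

\bibitem{I1} P.~Iliev, \emph{A Lie-theoretic interpretation of multivariate hypergeometric polynomials}, Compos. Math. 148 (2012), 991--1002.

\bibitem{I2} P.~Iliev, \emph{Gaudin model for the multinomial distribution}, arXiv:2303.08206.

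\bibitem{I3} P.~Iliev, \emph{Gaudin models for some classical multivariate distributions}, arXiv:2608.18930.

\bibitem{IX} P.~Iliev and Y.~Xu, \emph{Hahn polynomials on polyhedra and quantum integrability}, Adv. Math. 364 (2020), 107032.

\bibitem{KMT} E.~G.~Kalnins, W.~Miller, Jr. and M.~V.~Tratnik, \emph{Families of orthogonal and biorthogonal polynomials on the $N$-sphere}, SIAM J. Math. Anal. 22 (1991), 272--294.

\bibitem{KM} S.~Karlin and J.~McGregor, \emph{Linear growth models with many types and multidimensional Hahn polynomials}, in: Theory and Application of Special Functions, Academic Press, New York, 1975, 261--288.

\bibitem{MT} H.~Mizukawa and H.~Tanaka, \emph{$(n+1,m+1)$-hypergeometric functions associated to character algebras}, Proc. Amer. Math. Soc. 132 (2004), 2613--2618.

\bibitem{Ry} L.~Rybnikov, \emph{A proof of the Gaudin Bethe Ansatz conjecture}, arXiv:1608.04625.

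\bibitem{Sc} F.~Scarabotti, \emph{Multidimensional Hahn polynomials, intertwining functions on the symmetric group and Clebsch--Gordan coefficients}, arXiv:0805.0670.

\bibitem{SV} K.~Sch\"obel and A.~P.~Veselov, \emph{Separation coordinates, moduli spaces and Stasheff polytopes}, arXiv:1307.6132.

\bibitem{Sk} E.~K.~Sklyanin, \emph{Separation of variables in the Gaudin model}, J. Soviet Math. 47 (1989), 2473--2488.

\bibitem{Sz} G.~Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., Providence, RI, 1975.

\end{thebibliography}

\end{document}
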